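\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prism}{{\boldsymbol{\Delta}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
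\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}

\title[Prismatic crystals of arbitrary slope]{Semilinear Galois representations, $(\varphi,\Gamma)$-modules and prismatic crystals of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the \'etaleness hypothesis from the equivalence between Galois representations, $(\varphi,\Gamma)$-modules and Laurent F-crystals. On a flat local complete intersection model of a smooth rigid space, Laurent crystals with injective Frobenius are equivalent to F-crystals over $W(\bar k)$ with a semilinear action of the fundamental group. We deduce this from a comparison theorem for crystals with no Frobenius structure. Both results can fail when the generic fibre is not smooth.
\end{abstract}

\maketitle

\section{Introduction}

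Let $k$ be a perfect field of characteristic $p$, and let $K$ be a finite totally ramified extension of $W(k)[\frac1p]$. Fontaine \cite{Fon} described the $\ZZ_p$-representations of $G_K$ by \'etale $(\varphi,\Gamma)$-modules over a Cohen ring $\bA_K$. Wu \cite[Theorem 1.1]{Wu} showed that both categories are equivalent to a third one. Its objects are the \emph{Laurent crystals} $M$ on $\cO_K$, that is, crystals of finite projective modules over
\[
\cE:=\cO_{\prism}[1/I_{\prism}]^{\wedge}_p,
\]
together with an isomorphism $F:\varphi^*M\to M$. Bhatt and Scholze \cite[Corollary 3.8]{BS2} proved that on any bounded $p$-adic formal scheme such pairs are the $\ZZ_p$-local systems on the generic fibre.

The bijectivity of $F$ is essential to these proofs, because it allows each prism to be replaced by its perfection. It also confines the theory to slope zero. In this paper we do without it. The passage to the perfection then fails for a single prism, and it has to be recovered from the geometry of the whole site.

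Call a formal scheme $X$ \emph{good} if it is flat and topologically of finite type over $\cO_K$, is a local complete intersection, and has smooth generic fibre $X_\eta$. Smooth and semistable formal schemes are good, and so is every flat regular one of finite type. The special fibre may be nonreduced, and $p$ is arbitrary.

\begin{theorem}\label{main}
Let $X$ be good with $X_\eta$ connected. Let $\bar y$ be a geometric point of $X_\eta$, and let $\pi=\pi_1(X_\eta,\bar y)$ be the profinite fundamental group. The following categories are equivalent.
\begin{enumerate}
\item Laurent crystals $M$ on $X$ with a map $F:\varphi^*M\to M$ which is injective on the fibre at $\bar y$.
\item Finite free $W(\bar k)$-modules $\Lambda$ with a continuous semilinear action of $\pi$ and an injective equivariant map $F:\varphi^*\Lambda\to\Lambda$.
\end{enumerate}
For $X=\Spf\cO_K$ they are also equivalent to:
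\begin{enumerate}
\item[(3)] Finite free $\bA_K$-modules $M$ with a continuous semilinear action of $\Gamma_K$ and an injective equivariant map $F:\varphi^*M\to M$.
\end{enumerate}
\end{theorem}

When $F$ is bijective, $\Lambda\mapsto\Lambda^{F=1}$ identifies (2) with $\ZZ_p$-representations of $\pi$. So the theorem of Wu, and that of Bhatt and Scholze for $X$, form the slope zero part of Theorem \ref{main}.

\begin{corollary}\label{slopes}
For $(M,F)$ as in (1), the Hodge and Newton polygons are the same at all points of $X_\eta$, and $(M,F)$ is isogenous to a direct sum of isoclinic objects.
\end{corollary}

Neither conclusion holds for F-crystals on a general smooth variety in characteristic $p$. Behind Theorem \ref{main} is a statement in which $F$ does not appear. For a rigid space $Y$ let $\Bun(Y)$ be the category of finite locally free $W(\cO^\flat)$-modules on its v-site. For $Y=\Spa K$ these are the continuous semilinear representations of $G_K$ over $W(\CC^\flat)$, where $\CC=\widehat{\overline K}$. Evaluation on perfect prisms gives a functor $M\mapsto\wt M$ from the category $\Cr(X)$ of Laurent crystals to $\Bun(X_\eta)$, and $\varphi^*$ is invertible on the target.

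\begin{theorem}\label{nofrob}
For every good $X$, the functor $M\mapsto\wt M$ is faithful and induces an equivalence
\[
\operatorname{colim}\big(\Cr(X)\xrightarrow{\varphi^*}\Cr(X)\xrightarrow{\varphi^*}\cdots\big)\xrightarrow{\ \sim\ }\Bun(X_\eta).
\]
\end{theorem}

Here one Frobenius twist works modulo all powers of $p$ at once.

Since the theorem of Bhatt and Scholze needs no smoothness, one would like these results for every $X$ of finite type. With $\Bun(Y)$ in place of $\Cr(X)$, we do prove Theorem \ref{main} for every connected rigid space $Y$ over $K$ (Theorem \ref{perfect}). For crystals it is false: Theorems \ref{main} and \ref{nofrob} both fail for the flat complete intersection $\Spf\ZZ_p[x_1,x_2]/(x_1^2,x_2^2)$, even up to isogeny (Proposition \ref{counter}). We do not settle the case of a reduced singular generic fibre, or of a model which is not a local complete intersection.

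The earlier extensions of Wu's theorem known to us, to relative $(\varphi,\Gamma)$-modules \cite{MW}, the Lubin--Tate setting \cite{Mar}, log schemes \cite{KY} and overconvergent coefficients \cite{DL}, keep $F$ bijective. The closest analogue of Theorem \ref{nofrob} is the comparison of Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALRS} between the analytic prismatization and the Fargues--Fontaine curve. It concerns the locus where $p$ is invertible, whereas we work along $p=0$. Decompletion of group representations along $p=0$ is studied by Berger and Rozensztajn \cite{BR} and by Porat \cite{Por}. Our use of a period ring and of successive approximation follows the method of Tate, Sen and Faltings, which is applied to prismatic crystals in \cite{MT}. We also use the idea of Drinfeld \cite{Dri} and of Bhatt and Lurie \cite{BL2} of evaluating crystals on Witt vectors, and arguments with slopes modelled on Katz \cite{Kat}.

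\subsection*{Convention}

We use the language of \cite{BS1}. The site $X_\prism$ consists of bounded prisms, and we often omit the ideal $I$. A prism $P$ is \emph{transversal} if $P/I$ is $p$-torsionfree. Every prism over $\Spf W(k)$ is canonically a $W(k)$-algebra. A topologically free module is the completion of a free one. We write $\Vect$ for finite projective modules, and put
\[
\Cr_\nu(X)=\lim_{P\in X_\prism}\Vect(\cE(P)/p^\nu),\qquad
\Bun_\nu(Y)=\lim_{\Spa(Q,Q^+)\to Y}\Vect(W_\nu(Q^\flat)),
\]
where $\Spa(Q,Q^+)$ is affinoid perfectoid. Omitting $\nu$ means passing to the limit over $\nu$. The value of $\wt M$ on $(Q,Q^+)$ is $M(A_{\inf}(Q^+))$. The following facts will be used.

\begin{enumerate}
\item[(F1)] Let $P$ be a bounded prism. In a completely flat $\delta$-$P$-algebra, the prismatic envelope of a sequence which is regular relative to $P$ is a completely flat prism over $P$ \cite[Proposition 3.13]{BS1}. It is faithfully flat if the sequence cuts out $P/I$ modulo $I$.
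\item[(F2)] On $\varpi$-complete $\varpi$-torsionfree rings $S$, the functor $\Vect(S[1/\varpi])$ satisfies $\varpi$-completely faithfully flat descent \cite[Theorem 7.8]{Mat}. Likewise $\Vect(\cE(P)/p^\nu)$ satisfies descent for flat covers of bounded prisms \cite[\S3]{Wu}. By \cite[Proposition 7.11]{BS1}, $\Cr_\nu$ therefore satisfies quasisyntomic descent.
\item[(F3)] Vector bundles on affinoid perfectoid spaces satisfy v-descent and have no higher v-cohomology \cite[\S17.1]{SW}. By induction on $\nu$, the functor $\Bun_\nu$ satisfies v-descent. If $\Spa(Q,Q^+)\to Y$ is a torsor under a profinite group, then $\Bun_\nu(Y)$ consists of the finite projective $W_\nu(Q^\flat)$-modules with a continuous semilinear action of that group.
\item[(F4)] There is a tensor equivalence $\mathbb L\mapsto\mathcal M(\mathbb L)$ from $\ZZ_p$-local systems on $X_\eta$ to Laurent crystals with bijective $F$, and $\wt{\mathcal M(\mathbb L)}=\mathbb L\otimes W(\cO^\flat)$ \cite[Corollary 3.8]{BS2}. An object of $\Bun(Y)$ with bijective $F$ has the form $\mathbb L\otimes W(\cO^\flat)$, by \cite[Proposition 3.2.7]{KL} and descent.
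\end{enumerate}

\section{Prisms}

\subsection{Definitions and examples}

Let $\zeta$ be a primitive $p^2$-th root of unity and $\cO=W(k)[\zeta]$. Put
\[
A=W(k)[q,T_1^{\pm1},\dots,T_n^{\pm1}]^\wedge_{(p,q-1)},\qquad \delta(q)=\delta(T_i)=0,\qquad d=\Phi_{p^2}(q)=\frac{q^{p^2}-1}{q^p-1}.
\]
Then $(A,(d))$ is a prism over $\TT=\Spf\bar A$, where $\bar A=A/d=\cO\langle T^{\pm1}\rangle$. Its perfection $\wt A$ is topologically free over $A$. The pro-$p$ group $\Gamma=\ZZ_p^n\rtimes(1+p^2\ZZ_p)$ acts on both prisms. It is topologically generated by
\[
\gamma_0:q\mapsto q^{p^2}q,\qquad \gamma_i:T_i\mapsto q^{p^2}T_i\quad(1\le i\le n),
\]
each of which fixes the other variables. The generic fibre of $\wt A/d$ is a $\Gamma$-torsor over $\TT_\eta$.

Let $P\in\TT_\prism$, and let $a_0,\dots,a_n\in P$ lift $\zeta,T_1,\dots,T_n$. The coproduct of $P$ and $A$ in prisms over $\TT$ is
\begin{equation}\label{coprod}
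P\sqcup A=P[x_0,\dots,x_n]\Big\{\frac{x_0-a_0}{I},\dots,\frac{x_n-a_n}{I}\Big\}^\wedge,\qquad\delta(x_i)=0 .
\end{equation}
It covers $P$ by (F1), and $P\sqcup\wt A=(P\sqcup A)\hot_A\wt A$.

\begin{definition}
A chart is a sequence $f=(f_1,\dots,f_s)$ in $\bar A$ whose Jacobian matrix has rank $s$ at all points of $R[\frac1p]$, where $R=\bar A/(f)$. It is regular if $(p,f_1,\dots,f_s)$ is a regular sequence.
\end{definition}

A smooth rigid space over $\cO[\frac1p]$ is locally the generic fibre of a chart, by \cite[1.6.10, 1.7.1]{Hub}. If $X$ is good, then $X\otimes_{W(k)}\cO$ is Zariski locally given by regular charts. In both cases one passes from affine space to $\TT$ by noting that $T_i$ or $1+T_i$ is invertible near any point.

The next lemma is a form of the tubular neighbourhood theorem; compare \cite{Elk}.

\begin{lemma}\label{retract}
For every chart there is $N\geq1$ such that, with $R'=\bar A\langle z_1,\dots,z_s\rangle/(p^Nz_i-f_i)$, the projection $R'\to R'/(z)=R$ has an $\cO$-algebra section $\tau:R\to R'$.
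\end{lemma}

\begin{proof}
Let $J$ be the Jacobian. Choose $h\geq1$ and a matrix $H$ over $\bar A$ with $JH\equiv p^h$ modulo $(f)$, and put $N=2h+1$. By Taylor's formula,
\[
f(T+p^{h+1}Hw)=p^N\big(z+w+pG(w)\big),
\]
where $G$ is a tuple of restricted power series over $R'$ with $G(0)=0$. Iteration solves $w=-z-pG(w)$ with $w\equiv0$ modulo $(z)$. Set $\tau(T)=T+p^{h+1}Hw$.
\end{proof}

For a regular chart put $D=A\{f/d\}^\wedge$, using any lifts of the $f_i$. By (F1) over $W(k)[[q-1]]$, this is a transversal prism over $\Spf R$. Its coproduct with a prism $P$ over $\Spf R$ is \eqref{coprod}, so $D$ covers the final object of $R_\prism$.

\begin{lemma}\label{reduced}
For a regular chart, $D/p$ is reduced.
\end{lemma}

\begin{proof}
Let $D'=D\otimes_{A,\varphi}A$, which is finite free over $D$. It suffices to show that the $A$-linear Frobenius $\phi:D'\to D$ is injective modulo $p$.

The ring $D$ is the derived prismatic cohomology of $R$ over $A$ \cite[Example 7.9]{BS1}. We recall its structure from \cite[\S15]{BS1} and \cite[\S\S5.1--5.2]{BL1}. The ring $D/d$ is the completed union of the conjugate filtration $\mathrm{Fil}_j$, whose graded pieces are free $R$-modules. So $(D/d)/\mathrm{Fil}_j$ is $p$-torsionfree. The Nygaard filtration $\cN^j\subset D'$ satisfies $\phi(\cN^j)\subset d^jD$, and $\phi/d^j$ identifies $\cN^j/\cN^{j+1}$ with $\mathrm{Fil}_j$. Finally, $D'/d$ is the derived de Rham cohomology of $R$ over $\bar A$, and $\cN^j$ maps into its $j$-th Hodge step.

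By \cite[Corollary 3.40]{Bha}, $D'/(p,d)$ is thus the divided power envelope of $(f)$ in $\bar A/p$, and the Hodge filtration is the divided power filtration. This filtration is separated, since the envelope is free over $\bar A/(p,f_1^p,\dots,f_s^p)$ on the products $\prod_i f_i^{[pm_i]}$.

Suppose $g\in\cN^j$ and $\phi(g)\in pD$. Then $\phi(g)/d^j\in pD$ by transversality, so its class modulo $d$ lies in $p\,\mathrm{Fil}_j$. Hence $g\in p\cN^j+\cN^{j+1}$. By induction, every $g$ with $\phi(g)\in pD$ lies in $pD'+\cN^j$ for all $j$. By separatedness $g=pg_1+dg_2$, and again $\phi(g_2)\in pD$. Repeating this gives $g\in\bigcap_j(p,d^j)D'=pD'$.
\end{proof}

\subsection{A period ring}

Let $\cP$ be the category of transversal prisms over $\TT$ which admit a map from $A$. Take $P\in\cP$, choose such a map, and put $a_0=q$ and $a_i=T_i$. Define
\[
P_{-1}=P,\qquad G_i=P_{i-1}[x_i]\Big\{\frac{x_i-a_i}{d}\Big\}^\wedge,\qquad P_i=G_i[x_i^{1/p^\infty}]^\wedge .
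\]
Then $P_n=P\sqcup\wt A$, and $\Gamma$ acts on it through $\wt A$. For $0\le i\le n$, the element $\gamma_i$ acts $P_{i-1}$-linearly on $P_i$ by $x_i^c\mapsto x_0^{p^2c}x_i^c$. The following is a variant of the $q$-Poincar\'e lemma.

\begin{lemma}\label{poincare}
The module $P_i/P_{i-1}$ is topologically free over $P_{i-1}$. Modulo $p$, the map $\gamma_i-1:P_i/P_{i-1}\to P_i$ is injective, and its image contains $(q-1)^pP_i$.
\end{lemma}

\begin{proof}
Write $G,x,a,\gamma$ for $G_i,x_i,a_i,\gamma_i$, and put $y=(x-a)/d$.

We first recall why $G/d$ is the $p$-completed divided power polynomial algebra on $y$ over $P_{i-1}/d$. For $j\geq1$ we have $\varphi^j(d)\varphi^j(y)=x^{p^j}-a^{p^j}\in dG$ and $\varphi^j(d)\equiv p$ modulo $d$. Hence $\varphi^j(y)\in dG$, and the image of $y$ in $W(G/d)$ has ghost components $(y,0,0,\dots)$. Its Witt coordinates are therefore unit multiples of $y^{p^j}/(p^j)!$, and they generate $G/d$ topologically. To see that there are no relations, use the $\delta$-maps $G\to P_{i-1}$, $x\mapsto q^{p^2t}a$, for $t\in\mathbb N$. They turn a relation $\sum c_jy^{[j]}=0$ into a restricted power series $\sum c_j\,a^j(\zeta^p-1)^j\,t^j/j!$ which vanishes on $\mathbb N$. So all $c_j$ vanish.

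It follows that $G$ is topologically free over $P_{i-1}$ on lifts of the $y^{[j]}$. Also $P_i$ is the completed direct sum of the $x^cG$ for $c\in\ZZ[\frac1p]\cap[0,1)$. This proves the first assertion.

Put $\mu=x_0^p-1$, and write $\Phi_{p^2}(x_0)=ud$ with $u$ a unit. Then $\gamma(y)-y=\mu ux$. Modulo $p$ we have $d=(q-1)^{p(p-1)}$, so $x_0\equiv q$ modulo $(q-1)^2$, and
\begin{equation}\label{mu}
\mu\equiv(q-1)^p\pmod{(p,(q-1)^{p+1})}.
\end{equation}
Thus $(p,\mu)$ is a regular sequence and $\mu G$ is a closed $\delta$-ideal. As $y$ generates $G$ as a complete $\delta$-algebra, $\gamma$ is the identity modulo $\mu$. Put $\nabla=(\gamma-1)/\mu$.

Modulo $d$ we have $\mu=\zeta^p-1$ and $ux=\alpha+\beta y$, with $\alpha$ a unit of $P_{i-1}/d$. Here $\beta=0$ if $i\geq1$, and $\beta=\zeta\Phi_{p^2}'(\zeta)\in p\cO$ if $i=0$. Therefore
\[
\nabla(y^{[j]})=\sum_{l=1}^{j}\frac{(\zeta^p-1)^{l-1}}{l!}\,(\alpha+\beta y)^l\,y^{[j-l]}\quad\text{in } G/d,
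\]
and the displayed fractions lie in $\cO$. Modulo $(p,q-1)$ this is $\alpha y^{[j-1]}$ plus lower terms. So modulo $(p,q-1)$ the operator $\nabla$ is locally nilpotent and maps $G/P_{i-1}$ bijectively onto $G$. By completeness and \eqref{mu}, this proves the lemma on the summand $c=0$.

Now work modulo $p$, and let $c$ have exact denominator $p^j$, $j\geq1$. Then $\gamma^{p^{j-1}}(x^c)=x_0^{pe}x^c$ for an integer $e$ prime to $p$. On $x^cG\cong G$, the operator $(\gamma-1)^{p^{j-1}}=\gamma^{p^{j-1}}-1$ becomes
\[
(x_0^{pe}-1)+x_0^{pe}(\gamma-1)^{p^{j-1}} .
\]
This is $(q-1)^p$ times an operator which, modulo $q-1$, is $e+\nabla$ if $j=1$ and $e$ if $j>1$. That operator is an automorphism. The sum of the $x^cG$ with a given exact denominator is stable under $\gamma$. Hence $\gamma-1$ is injective on this sum, with cokernel killed by $(q-1)^p$. The bound is independent of $j$, so it passes to the completed sum.
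\end{proof}

Fix a chart, and $N$, $R'$, $\tau$ as in Lemma \ref{retract}. The generic fibre of $R'$ is
\[
U=\{|f_1|,\dots,|f_s|\le|p^N|\}\subset\TT_\eta .
\]
We attach to $U$ a localization of $\cE$. For $P\in\cP$ let $w:P\to W(\cE(P)/p^\nu)$ be the canonical $\delta$-map. The element $w(d)$ is a unit, since its zeroth coordinate is a unit and $p$ is nilpotent.

\begin{definition}\label{defB}
Lift the $f_i$ to $P$. Consider the $P$-subalgebra of $\cE(P)/p^\nu$ generated by the first $N$ Witt coordinates of
\[
w(f_1)/w(d),\ \dots,\ w(f_s)/w(d),\quad p^N/w(d).
\]
Let $S_\nu(P)$ be its $d$-adic completion. Put $\cB_\nu(P)=S_\nu(P)[\frac1d]$ and $\BB_\nu(P)=\cB_\nu(P\sqcup\wt A)$.
\end{definition}

The subalgebra does not depend on the lifts or on the generator $d$ of $I$, so these rings are functorial. The coordinates coming from $p^N/w(d)$ vanish modulo $p$. They are nilpotent and do not affect the topology. Since $\varphi(b)\equiv b^p$ modulo $p$, Frobenius sends the generators to power bounded elements. So it extends continuously to $\cB_\nu(P)$.

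\begin{lemma}\label{propB}
\begin{enumerate}
\item If $P\to P'$ in $\cP$ is topologically free, then $S_\nu(P')=S_\nu(P)\hot_PP'$.
\item If all $f_i$ lie in $p^N(P/d)$, then $\cB_\nu(P)=\cE(P)/p^\nu$.
\item The ring $\cB_\nu(A)$ is Noetherian and flat over $\ZZ/p^\nu$, and $\cB_{\nu+1}(A)/p^\nu=\cB_\nu(A)$. The ring $B=\cB_1(A)$ is that of a Weierstrass domain in the affinoid torus over $k((q-1))$.
\item If $\Spa(Q,Q^+)$ is the preimage of $U$ in the generic fibre of $\wt A/d$, then $\cB_\nu(\wt A)=W_\nu(Q^\flat)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), completely flat base change preserves $d$-torsionfreeness. For (2), write $f_i=p^Nz_i+du_i$ in $P$. This shows that the subalgebra is generated over $P$ by finitely many nilpotent elements. Part (3) follows from the exactness of Noetherian completion.

For (4), take a point with values in a perfectoid field $(C,C^+)$. The first $N$ coordinates of $f_i/d\in W(C^\flat)$ lie in $C^{\flat+}$ exactly when $f_i\in(d,p^N)W(C^{\flat+})$, that is, when $|f_i|\le|p^N|$. The case $\nu=1$ follows by tilting rational subsets. In general (2) gives a map $\cB_\nu(\wt A)\to\cB_\nu(A_{\inf}(Q^+))=W_\nu(Q^\flat)$. By (1) and (3) it is a map of flat $\ZZ/p^\nu$-algebras which lifts the isomorphism for $\nu=1$.
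\end{proof}

\begin{proposition}\label{period}
For all $P\in\cP$ we have $\BB_\nu(P)^\Gamma=\cB_\nu(P)$. For every open subgroup $\Gamma'\subset\Gamma$, the continuous cohomology $H^j(\Gamma',\BB_1(A))$ vanishes for $j>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{poincare} there is, modulo $p$, a $P_{i-1}$-linear map $P_i\to P_i/P_{i-1}$ whose two composites with $\gamma_i-1$ equal $(q-1)^p$. Hence
\[
\gamma_i-1:(P_i/P_{i-1})\hot V\longrightarrow P_i\hot V
\]
is bijective for every Banach module $V$ over $\cE(P_{i-1})/p$. It is then bijective for $V=\cB_\nu(P_{i-1})$, by the filtration with the closed submodules $V[p^j]$. By Lemma \ref{propB}(1), $\gamma_i-1$ is surjective on $\cB_\nu(P_i)$ with kernel $\cB_\nu(P_{i-1})$.

Apply this for $i=n,n-1,\dots,0$. We obtain the invariants and, by Hochschild--Serre, the vanishing for $\Gamma'=\Gamma$. The general case follows from Shapiro's lemma, because $\FF_p[\Gamma/\Gamma']$ is a successive extension of trivial representations of the pro-$p$ group $\Gamma$.
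\end{proof}

\section{Prismatic crystals}

In this section we prove Theorem \ref{nofrob}. We first prove its analogue for the neighbourhood $U$ of a chart. We then show that, up to a power of Frobenius, the theory on $X$ is a retract of the theory on $U$.

Put $\Cr_\nu(\cB)=\lim_{P\in\cP}\Vect(\cB_\nu(P))$. If an affinoid perfectoid $\Spa(Q,Q^+)\to U$ lifts to the $\Gamma$-torsor, then $A_{\inf}(Q^+)$ lies in $\cP$, and $\cB_\nu$ takes the value $W_\nu(Q^\flat)$ on it. By (F3) we get a functor $M\mapsto\wt M$ to $\Bun_\nu(U)$. In terms of semilinear representations of $\Gamma$ over $\cB_\nu(\wt A)$, it is $M\mapsto M(\wt A)$.

\begin{lemma}\label{admissible}
Let $L$ be a finite projective module over $\BB=\BB_1(A)$ with a continuous semilinear action of $\Gamma$. For all large $m$ there is a finite projective $B$-module $M$ with $\varphi^{m*}L\cong M\otimes_B\BB$ equivariantly.
\end{lemma}

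\begin{proof}
Give $\BB$ the submultiplicative $\Gamma$-invariant norm attached to its ring of definition. Write $L=e\BB^r$ with $e$ idempotent, and $g\cdot v=U_g\,g(v)$ with $U_g=eU_g\,g(e)$. Put $\kappa=\max(1,\|e\|)$ and fix $\eta$ with $0<\kappa\eta<1$. Choose an open subgroup $\Gamma'$ on which $\|U_g-e\|$ and $\|g(e)-e\|$ are at most $\eta$.

By Proposition \ref{period} and the open mapping theorem there is $c\geq1$ with the following property. For every continuous $1$-cochain $z$ of $\Gamma'$ in $\BB^r$ there is $b\in\BB^r$ with
\[
\|b\|\le c\|z\|,\qquad\|z-\partial b\|\le c\|\partial z\|.
\]
Passing to $\varphi^{m*}L$ raises the matrix entries to the power $p^m$. It replaces the bounds $\kappa,\eta$ by $\kappa^{p^m},\eta^{p^m}$ and leaves $c$ alone. So we may assume $\theta=c\kappa\eta<1$.

Let $z$ be a cocycle of $\Gamma'$ in $L$, for the differential $\partial_L$. Since
\[
(\partial_Lz-\partial z)(g,h)=(U_g-g(e))\,g(z(h)),
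\]
we have $\|\partial z\|\le\eta\|z\|$. For $b$ as above, the cocycle
\[
z-\partial_L(eb)=e(z-\partial b)-\big(g\mapsto(U_g-e)g(b)\big)
\]
has norm at most $\theta\|z\|$. Iterating, we get $z=\partial_Lv$ with $\|v\|\le c\kappa\|z\|$. Apply this to the coboundaries of the columns of $e$, which have norm at most $\eta$. We obtain a matrix $v=ev$ with $\|v\|\le\theta$ such that the columns of $e-v=e(1-v)$ are $\Gamma'$-invariant. They generate $L$, since $1-v$ is invertible.

So $L$ is an equivariant quotient of copies of $\BB\otimes\FF_p[\Gamma/\Gamma']$. The latter is a successive extension of copies of $\BB$, and it splits because $H^1(\Gamma,\BB)=0$. Applying the same to the dual of $L$, we find equivariant maps $\BB^{r'}\twoheadrightarrow L\hookrightarrow\BB^{r''}$. Their composite is a matrix over $\BB^\Gamma=B$. Let $M$ be its image over $B$. The ring $\BB$ is topologically free over the affinoid algebra $B$, hence faithfully flat. Thus $L=M\otimes_B\BB$, and $M$ is projective.
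\end{proof}

\begin{proposition}\label{tube}
The functors $\Cr_\nu(\cB)\to\Bun_\nu(U)$ and $\Cr(\cB)\to\Bun(U)$ are fully faithful. For every object $L$ of the target, $\varphi^{m*}L$ is in the essential image for all large $m$.
\end{proposition}

\begin{proof}
For $L\in\Bun_\nu(U)$, viewed as a representation of $\Gamma$, put
\[
\mathsf D(L)(P)=\big(L\otimes_{\cB_\nu(\wt A)}\BB_\nu(P)\big)^\Gamma .
\]
For a crystal $M$ we have $M(\wt A)\otimes\BB_\nu(P)=M(P\sqcup\wt A)=M(P)\otimes\BB_\nu(P)$. So $\mathsf D(\wt M)=M$ by Proposition \ref{period}.

Conversely, suppose that $L\otimes\BB_\nu(A)=M_\nu\otimes\BB_\nu(A)$ equivariantly, for a finite projective $\cB_\nu(A)$-module $M_\nu$. This holds in particular for $L=\wt M$. Base change along any map $A\to P$ gives $\mathsf D(L)(P)=M_\nu\otimes\cB_\nu(P)$. Hence $\mathsf D(L)$ is a crystal and
\[
\mathsf D(L)(P)\otimes\BB_\nu(P)=L\otimes\BB_\nu(P).
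\]
For $P=\wt A$ this identity is $\Gamma\times\Gamma$-equivariant. Base change along the codiagonal $\wt A\sqcup\wt A\to\wt A$ gives $\mathsf D(L)(\wt A)=L$, equivariantly and naturally. So $\Cr_\nu(\cB)$ is equivalent to the full subcategory of these $L$.

It remains to find $M_\nu$ after a twist which is independent of $\nu$. Twist so that $M_1$ exists, by Lemma \ref{admissible}. Put $L_\nu=L\otimes\BB_\nu(A)$. By Lemma \ref{propB} we have strict exact sequences $0\to L_1\to L_{\nu+1}\to L_\nu\to0$. Moreover $H^1(\Gamma,L_1)=M_1\otimes H^1(\Gamma,\BB)=0$. So $L_{\nu+1}^\Gamma\to L_\nu^\Gamma=M_\nu$ is surjective. Lift $M_\nu$ to a finite projective $\cB_{\nu+1}(A)$-module $M_{\nu+1}$, and lift $M_{\nu+1}\to M_\nu$ to a map $M_{\nu+1}\to L_{\nu+1}^\Gamma$. The resulting map $M_{\nu+1}\otimes\BB_{\nu+1}(A)\to L_{\nu+1}$ is an isomorphism by Nakayama's lemma.
\end{proof}

Now let the chart be regular and $X=\Spf R$. Let $\cP_X\subset\cP$ consist of the prisms which lie over $X$. They all receive a map from $D$, and they include the \v Cech nerve of $D$. By (F2), $\Cr_\nu(X)$ can be computed on $\cP_X$. Lemma \ref{propB}(2) then gives a restriction functor
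\[
\iota^*:\Cr_\nu(\cB)\longrightarrow\Cr_\nu(X),
\]
compatible with restriction along $\iota:X_\eta\to U$. To construct a functor in the other direction, we evaluate crystals at certain points of the prismatization of \cite{Dri,BL2}. We include the construction.

\begin{definition}
A test point of $X$ consists of a ring $S$ killed by $p^\nu$, an ideal $(\xi)\subset W(S)$, and a ring map $R\to W(S)/\xi$. We require that $\xi$ be distinguished, that its zeroth coordinate $\xi_0$ be a nonzerodivisor, and that $S$ be $\xi_0$-adically complete. A ring map $P\to S$, with $P\in X_\prism$, induces the test point if the adjoint $\delta$-map $P\to W(S)$ is a map of prisms over $X$.
\end{definition}

The pair $(W(S),(\xi))$ is a prism, though perhaps an unbounded one. Indeed $\xi$ is a unit in $W(S[1/\xi_0])$, and derived completeness can be checked on the graded pieces of the $V$-filtration.

\begin{lemma}\label{test}
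Each $M\in\Cr_\nu(X)$ determines, for each test point, a finite projective $S[1/\xi_0]$-module $M(S)$. It is functorial in $M$ and commutes with base change in $S$. If $P$ is transversal and $P\to S$ induces the test point, then naturally $M(S)=M(P)\otimes S[1/\xi_0]$.
\end{lemma}

\begin{proof}
If the test point is induced by a map $D\to S$, define $M(S)$ by the last formula with $P=D$. The universal property of a prismatic envelope also holds for unbounded prisms. So two choices give a map $D\sqcup D\to W(S)$, and the crystal structure identifies the two modules. Three choices give the cocycle condition.

We claim that every test point is induced from $D$ after a $\xi_0$-completely faithfully flat extension. Let $P'$ be the $(p,\xi)$-completion of $\ZZ_p\{\xi,\delta(\xi)^{-1},a_0,\dots,a_n\}$, a transversal prism. Map it to $W(S)$ by lifting the images of $\zeta,T_1,\dots,T_n$. Let $P''$ be the envelope over $P'$ given by the right side of \eqref{coprod}. By (F1), $S'=S\hot_{P'}P''$ is completely faithfully flat over $S$. The $\delta$-map $P''\to W(S')$ provides lifts $x_i$ of $\zeta,T_1,\dots,T_n$ with $\delta(x_i)=0$. These define a map $A\to W(S')$, which extends to $D$. This proves the claim.

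By (F2) the construction extends uniquely to all test points. The last assertion holds over the cover $S\hot_P(P\sqcup D)$ by the crystal property, compatibly with the descent data, and so it holds over $S$.
\end{proof}

The retraction $\tau$ requires the $f_i$ to be divided by $p^N$. The identity $\varphi^NV^N=p^N$ on Witt vectors supplies a canonical way to do this after applying $\varphi^N$.

\begin{proposition}\label{rho}
There are functors $\rho:\Cr_\nu(X)\to\Cr_\nu(\cB)$, compatible in $\nu$, with compatible natural isomorphisms
\[
\iota^*\rho(M)\cong\varphi^{N*}M,\qquad\wt{\rho(M)}\cong\varphi^{N*}\tau^*\wt M .
\]
\end{proposition}

\begin{proof}
Let $P\in\cP$, $S=S_\nu(P)$, and let $w:P\to W(S)$ be the canonical $\delta$-map. Put $\xi=w(d)$. As $\xi$ is a nonzerodivisor in $W_N(S)$, the sequence
\[
0\longrightarrow W(S)/\varphi^N(\xi)\xrightarrow{\ V^N\ }W(S)/\xi\longrightarrow W_N(S)/\xi\longrightarrow0
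\]
is exact. By Definition \ref{defB}, the elements $w(f_i)$ and $p^N$ vanish in $W_N(S)/\xi$. So there are unique $g_i,e\in W(S)/\varphi^N(\xi)$ with
\[
w(f_i)=V^N(g_i),\qquad p^N=V^N(e).
\]
The element $e$ is a unit. Indeed it has a lift with $V^N(e)=p^N-\xi y$, where $y$ has nilpotent coordinates. Over the reduced ring of $S$ we have $y=0$ and $p^N=V^N(1)$, so the zeroth coordinate of this lift is $1$ modulo nilpotents.

Applying $\varphi^N$ gives $\varphi^Nw(f_i)=p^Ng_i$ and $p^N=p^Ne$. Hence $\varphi^Nw$ on $\bar A$, together with $z_i\mapsto g_i/e$, defines a ring map $R'\to W(S)/\varphi^N(\xi)$. Composing with $\tau$ gives a test point with ideal $(\varphi^N(\xi))$, functorially in $P$. Define $\rho(M)(P)$ to be the value of $M$ at this test point. It is a module over $S[1/\varphi^N(d)]=\cB_\nu(P)$.

Suppose that $P$ is a prism over $\Spf R'$, so that $f_i=p^Nz_i$ in $P/d$. Then
\[
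w(f_i)=V^N(e)\,w(z_i)=V^N\big(e\,\varphi^Nw(z_i)\big),
\]
and so $g_i/e=\varphi^Nw(z_i)$. This says that the test point is induced by $P\xrightarrow{\varphi^N}P\to S$, where $P$ is viewed over $X$ through $\tau$. By Lemma \ref{test}, $\rho(M)(P)=\varphi^{N*}(\tau^*M)(P)$. Taking $P\in\cP_X$ with $z=0$ gives the first isomorphism. Taking $P=A_{\inf}(Q^+)$ over $U$ gives the second.
\end{proof}

The following is a more precise form of Theorem \ref{nofrob}.

\begin{theorem}\label{precise}
Let $X$ be good and $M,M'\in\Cr(X)$.
\begin{enumerate}
\item The map $\Hom(M,M')\to\Hom(\wt M,\wt M')$ is injective, with $p$-torsionfree cokernel.
\item For every $\alpha:\wt M\to\wt M'$, the map $\varphi^{m*}\alpha$ comes from $\Cr(X)$ for large $m$.
\item For every $L\in\Bun(X_\eta)$, the object $\varphi^{m*}L$ comes from $\Cr(X)$ for large $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $X$ be given by a regular chart. Let $u$ be a morphism in $\Cr_1(X)$ with $\wt u=0$. By Propositions \ref{tube} and \ref{rho} we have $\rho(u)=0$, so $\varphi^{N*}u=0$. The ring $\cE(D)/p$ is reduced by Lemma \ref{reduced}, so $u(D)=0$ and $u=0$. Now $\cE(P)$ is $p$-torsionfree and $p$-complete for $P\in\cP_X$. Thus a morphism $u$ in $\Cr(X)$ is divisible by $p$ whenever $\wt u$ is, and (1) follows.

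For (2), Proposition \ref{tube} gives $\beta:\rho(M)\to\rho(M')$ with $\wt\beta=\varphi^{N*}\tau^*\alpha$. Then $\iota^*\beta$ lifts $\varphi^{N*}\alpha$. For (3), choose $M_1\in\Cr(\cB)$ with $\wt M_1=\varphi^{m*}\tau^*L$, and take $\iota^*M_1$.

In general, cover $X\otimes_{W(k)}\cO$ by finitely many regular charts. This is a quasisyntomic cover of $X$. The terms of its \v Cech nerve are again covered by finitely many regular charts. By (F2), injectivity in (1) holds on $X$ and on all these terms. Injectivity shows that local quotients by $p$ glue, and that local lifts of $\varphi^{m*}\alpha$ glue. This gives (1) and (2), on $X$ and on the terms of the nerve.

For (3), lift a twist of $L$ on the cover. After a further twist the descent datum lifts by (2), and it satisfies the cocycle condition by (1). We conclude by (F2) and (F3).
\end{proof}

\section{$\varphi$-modules of arbitrary slope}

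In this section $Y$ is any connected rigid space over $K$, with geometric point $\bar y$ and profinite fundamental group $\pi$. The group $\pi$ acts on $\bar k$. We classify the objects of $\Bun(Y)$ with an injective Frobenius. The main point is that sections of $\cO^\flat$-bundles behave like horizontal sections of a connection.

\begin{proposition}\label{rigid}
A global section of an object of $\Bun_1(Y)$ which vanishes at one point is zero.
\end{proposition}

\begin{proof}
The zero set is closed. Since perfectoid rings are uniform, it suffices to prove that it is open. This is a local question, and it can be checked after a proper surjective base change. By resolution of singularities \cite{Tem} and extension of scalars, we may assume that $Y$ is the generic fibre of a chart. By Lemma \ref{retract} we may then replace $Y$ by $U$.

A Frobenius twist does not change the zero set. So by Proposition \ref{tube} we may assume that the section is a $\Gamma$-invariant element of a finite projective $B$-module with semilinear action. Its coordinates generate a $\Gamma$-stable ideal $\mathfrak a\subset B$.

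Let $t=(t_1,\dots,t_n)$ be a classical point of $V(\mathfrak a)$. Every element of $\mathfrak a$ vanishes at all points $(q^{p^2j_1}t_1,\dots,q^{p^2j_n}t_n)$ with $j\in\ZZ_p^n$. In any small polydisc around $t$, these points contain a product of $n$ infinite sets. So $\mathfrak a$ vanishes in the local ring at $t$. Hence $\mathfrak a=\mathfrak a^2$, and $\mathfrak a$ is generated by an idempotent.
\end{proof}

\begin{lemma}\label{image}
Let $u:M\to M'$ be a morphism in $\Bun(Y)$. Then $u(M)$ is an object of $\Bun(Y)$, and its formation commutes with passage to fibres. An inclusion between two such images in $M'$ holds as soon as it holds at $\bar y$.
\end{lemma}

\begin{proof}
By Proposition \ref{rigid} applied to exterior powers, every morphism in $\Bun_1(Y)$ has constant rank. So over each $W(Q^\flat)$ we can write
\[
M=H\oplus H_1,\qquad M'=H\oplus H_1',\qquad u=\mathrm{id}\oplus u_1,\qquad u_1\equiv0\bmod p.
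\]
Thus $u(M)+pM'=H\oplus pH_1'$ is an object of $\Bun(Y)$, compatibly with base change. By induction so is $M'_j=u(M)+p^jM'$.

For all $j\geq j_0$, the rank of $M\to M'_j$ modulo $p$ equals the rank of $u_{\bar y}$. This is clear at $\bar y$, and so it holds everywhere. Take the decomposition above for $M\to M'_{j_0}$. As the rank never increases again, $u_1$ is divisible by every power of $p$. So $u_1=0$ and $u(M)=H$.

Finally, a morphism which is surjective at $\bar y$ is surjective, by constancy of its rank modulo $p$. For two images $M_1,M_2$, apply this to $M_2\to M_1+M_2$.
\end{proof}

Let $Y'\to Y$ be a pointed connected finite \'etale Galois cover, with fundamental group $\pi'$. The field $k'=\bar k^{\pi'}$ is finite over $k$.

\begin{lemma}\label{constants}
We have $H^0(Y'_v,W_\nu(\cO^\flat))=W_\nu(k')$.
\end{lemma}

\begin{proof}
We may take $\nu=1$. Choose a classical point of $Y'$, with residue field $K_1$. By the theorem of Ax--Sen--Tate, the value of a section $s$ at this point lies in $(\CC^\flat)^{G_{K_1}}=\lim_{x\mapsto x^p}K_1$. This is the residue field of $\cO_{K_1}$. Let $g\in k[t]$ be the minimal polynomial of the value. Then $g(s)=0$ by Proposition \ref{rigid}. So $s$ defines a section of the finite \'etale cover $Y'\otimes_{W(k)}W(k[t]/g)\to Y'$, which means that $s\in k'$.
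\end{proof}

Let $\Lambda$ be a finite free $W(\bar k)$-module with a semilinear action of $\pi$, continuous for the $p$-adic topology. For small $\pi'$, the module $\Lambda/p^\nu$ has a basis fixed by $\pi'$. Then
\begin{equation}\label{lisse}
(\Lambda/p^\nu)^{\pi'}\otimes_{W_\nu(k')}W_\nu(\cO^\flat)
\end{equation}
is a $\pi/\pi'$-equivariant bundle on $Y'$. It descends to $Y$, and in the limit over $\nu$ we get $\underline\Lambda\in\Bun(Y)$. The functor $\Lambda\mapsto\underline\Lambda$ commutes with $\varphi^*$, and it is fully faithful by Lemma \ref{constants}. We call the objects of its essential image \emph{lisse}. Direct summands of lisse objects are lisse.

\begin{lemma}\label{isogeny}
An object of $\Bun(Y)$ which is isogenous to a lisse one is lisse.
\end{lemma}

\begin{proof}
Suppose $p^h\underline\Lambda\subset M\subset\underline\Lambda$. Using the objects $M+p^j\underline\Lambda$, we reduce to $h=1$. Then $M$ is the preimage of a subbundle of $\underline\Lambda/p$. Pass to a cover $Y'$ for which $\Lambda/p$ has a $\pi'$-fixed basis. One Pl\"ucker coordinate of the subbundle is nonzero at the base point, and so everywhere by Proposition \ref{rigid}. The ratios of the other coordinates to it lie in $k'$, by Lemma \ref{constants}. So the subbundle comes from a subspace of $\Lambda/p$. This subspace is $\pi$-stable, and its preimage in $\Lambda$ gives $M$.
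\end{proof}

\begin{theorem}\label{perfect}
For every connected rigid space $Y$ over $K$, the functor $\Lambda\mapsto\underline\Lambda$ is an equivalence from the pairs $(\Lambda,F)$ of Theorem \ref{main}(2) to the objects $M\in\Bun(Y)$ with a map $F:\varphi^*M\to M$ which is injective at $\bar y$.
\end{theorem}

\begin{proof}
By full faithfulness it is enough to show that $M$ is lisse. We use induction on the rank. Let $a/b$ be the smallest slope of $M_{\bar y}$, and consider the $\varphi^b$-semilinear operator $\Psi=p^{-a}F^b$ on $M[\frac1p]$. By the Dieudonn\'e--Manin theorem, $\sum_{j\geq0}\Psi^jM_{\bar y}$ is a lattice. By Lemma \ref{image}, for large $J$ the sum
\[
L=\sum_{j\le J}\Psi^jM
\]
is a $\Psi$-stable object of $\Bun(Y)$, isogenous to $M$.

On $L/p$ the powers of $\Psi$ have constant ranks, which stabilize. So on each affinoid perfectoid, $L/p$ is the direct sum of a part on which $\Psi$ is bijective and a part on which it is nilpotent. For a $\ZZ[\Psi]$-module $H$, this property says that $H\to H[\Psi^{-1}]$ is surjective with kernel killed by a power of $\Psi$. It is therefore stable under extensions, and it holds for every $L/p^\nu$. The decompositions are unique, so they are compatible with $\nu$ and with base change. We obtain
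\[
L=L^{\mathrm{bij}}\oplus L^{\mathrm{nil}}\quad\text{in }\Bun(Y).
\]
The first summand is nonzero, by the choice of $a/b$.

Since $\varphi^{b*}L^{\mathrm{bij}}\cong L^{\mathrm{bij}}$, the sum $\bigoplus_{0\le i<b}\varphi^{i*}L^{\mathrm{bij}}$ carries a bijective Frobenius. It is lisse by (F4), and so is its summand $L^{\mathrm{bij}}$. For large $h$ the map $p^hF$ preserves $L$. It commutes with $\Psi$, so it preserves $L^{\mathrm{nil}}$, which is lisse by induction. Hence $L$ is lisse, and so is $M$ by Lemma \ref{isogeny}.
\end{proof}

\begin{remark}
Some condition on $F$ is needed, because not every bundle is lisse. For $s\in\ZZ_p$, push out the Kummer $\ZZ_p(1)$-torsor on $\Spa K\langle T^{\pm1}\rangle$ along $\epsilon\mapsto[\epsilon]^s$. Expanding an invariant section in powers $(T^\flat)^c$, $c\in\ZZ[\frac1p]$, shows that the reduction of this line bundle is trivial only for $s\in\ZZ$. For $s\notin\mathbb Q$ the reduction has infinite order, whereas $H^1(\pi,\bar k^\times)$ is a torsion group.
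\end{remark}

\section{$(\varphi,\Gamma)$-modules and prismatic F-crystals}

We now combine the last two sections. We treat crystals first and $(\varphi,\Gamma)$-modules second, and we end with the counterexample.

\begin{theorem}\label{crystals}
The categories (1) and (2) of Theorem \ref{main} are equivalent. If $M$ corresponds to $\Lambda$, then $\wt M=\underline\Lambda$.
\end{theorem}

\begin{proof}
Put $Y=X_\eta$. By Theorem \ref{perfect} it suffices to show that $M\mapsto\wt M$ is fully faithful on (1) and that every $(\underline\Lambda,F)$ is in its image.

Let $(M,F)$ be in (1). By Lemma \ref{image}, $\det\wt F$ is $p^h$ times an isomorphism for some $h$. By Theorem \ref{precise}(1), $\det F=p^hv$ with $\wt v$ an isomorphism. A Frobenius twist of $v$ is invertible by Theorem \ref{precise}, and so $v$ is invertible. The adjugate of $F$ then gives $G:M\to\varphi^*M$ with $FG=p^h$.

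Let $\alpha:\wt M\to\wt M'$ commute with the Frobenius maps. Choose $m$ and $\beta$ with $\wt\beta=\varphi^{m*}\alpha$. The composite
\begin{equation}\label{untwist}
M\xrightarrow{\ G^m\ }\varphi^{m*}M\xrightarrow{\ \beta\ }\varphi^{m*}M'\xrightarrow{\ F'^m\ }M'
\end{equation}
lifts $p^{hm}\alpha$. By Theorem \ref{precise}(1), $\alpha$ itself lifts uniquely, and the lift commutes with the Frobenius maps.

For essential surjectivity, let $g:Y'\to Y$ be a Galois cover as in Section 4. By (F4), $\cE'=\mathcal M(g_*\ZZ_p)$ is a crystal of finite \'etale Galois $\cE$-algebras with group $\pi/\pi'$, and $\varphi^*\cE'\cong\cE'$. The crystal attached in the same way to $Y\otimes_{W(k)}W(k')$ is $\cE\otimes_{W(k)}W(k')$. So $\cE'$ is a $W(k')$-algebra, compatibly with $\pi$ and Frobenius. As in \eqref{lisse}, form
\[
\big((\Lambda/p^\nu)^{\pi'}\otimes_{W(k')}\cE'\big)^{\pi/\pi'} .
\]
By Galois descent these are objects of $\Cr_\nu(X)$, independent of the small subgroup $\pi'$ and compatible in $\nu$. The construction commutes with $\varphi^*$, and it gives a pair $(M,F)$ with $\wt M=\underline\Lambda$.
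\end{proof}

\begin{proof}[Proof of Corollary \ref{slopes}]
Every geometric fibre of $(M,F)$ is a base change of $(\Lambda,F)$. The isoclinic decomposition of $\Lambda[\frac1p]$ is $\pi$-stable. Intersect its summands with $\Lambda$ and apply Theorem \ref{crystals}.
\end{proof}

Let $\Gamma_K=\mathrm{Gal}(K(\zeta_{p^\infty})/K)$ and $H_K=\ker(G_K\to\Gamma_K)$. Let $E=\bA_K/p$ be the field of norms, a finite separable extension of $k((\epsilon-1))$, and let $\wt E$ be its completed perfection. We need the classical Tate--Sen estimate; compare \cite{Her}. We recall its proof.

\begin{lemma}\label{tatesen}
For each $\gamma\neq1$ close enough to $1$ in $\Gamma_K$, there is $c$ such that $\|x\|\le c\|(\gamma-1)x\|$ on $\wt E/E$, for the quotient norm.
\end{lemma}

\begin{proof}
We have $E=E^p\oplus E'$ with $E'=\bigoplus_{a=1}^{p-1}E^p\epsilon^a$. Let $c_0\geq1$ bound the norms of the projections onto the $E^p\epsilon^a$, $0\le a<p$. For $\gamma$ near $1$ we have $\eta=\gamma(\epsilon)/\epsilon\in E^p$, and
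\[
(\gamma-1)(b^p\epsilon^a)=\big((\eta^a-1)b^p+\eta^a((\gamma-1)b)^p\big)\epsilon^a .
\]
Let $\theta$ be the operator norm of $\gamma-1$ on $E$. It tends to $0$ as $\gamma\to1$, and the formula gives $\theta\le c_0\max(|\eta-1|,\theta^p)$. Once $c_0\theta^{p-1}<1$, we get $\theta\le c_0|\eta-1|$ and $\theta^p<|\eta-1|$. So $\gamma-1$ multiplies norms by $|\eta-1|$ on $E^p\epsilon^a$ for $a\neq0$. Thus $|x|\le c_1|(\gamma-1)x|$ on $E'$, for some $c_1\geq1$.

The decomposition $E^{1/p^\infty}=E\oplus\bigoplus_{j\geq1}\varphi^{-j}(E')$ is $\gamma$-stable. Its projections have norm at most $c_0^{1/p+1/p^2+\cdots}\le c_0$. On the $j$-th summand the estimate holds with the constant $c_1^{1/p^j}\le c_1$. By density we can take $c=c_0c_1$.
\end{proof}

\begin{theorem}
For $X=\Spf\cO_K$, the categories (2) and (3) of Theorem \ref{main} are equivalent by
\[
\Lambda\longmapsto(\Lambda\otimes_{W(\bar k)}\bA)^{H_K},
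\]
where $\bA\subset W(\CC^\flat)$ is the $p$-completed maximal unramified extension of $\bA_K$.
\end{theorem}

\begin{proof}
By Hilbert's Theorem 90 the functor lands in (3), and its composite with $-\otimes_{\bA_K}W(\wt E)$ is the equivalence of Theorem \ref{perfect}. It suffices to prove that this base change is full on (3), as it is clearly faithful.

Let $M,M'$ be in (3) and $H=\Hom_{\bA_K}(M,M')$. Let $\alpha\in H\otimes W(\wt E)$ commute with $\Gamma_K$ and with the Frobenius maps. Choose $\gamma$ as in Lemma \ref{tatesen} whose matrix $U_\gamma$ on $H/p$ satisfies $|U_\gamma-1|<1$. Choose $m$ with $c^{1/p^m}|U_\gamma-1|<1$.

On $\wt E/\varphi^{-m}E$ the estimate of the lemma holds with the constant $c^{1/p^m}$. So a $\gamma$-invariant $x\in H\otimes(\wt E/\varphi^{-m}E)$ satisfies $\|x\|\le c^{1/p^m}|U_\gamma-1|\,\|x\|$, and it is zero. The module $W(\wt E)/\varphi^{-m}\bA_K$ is $p$-torsionfree and $p$-adically separated. Hence its tensor product with $H$ has no nonzero invariants either. Therefore $\varphi^{m*}\alpha$ is defined over $\bA_K$. As in \eqref{untwist}, $\alpha$ is then defined over $\bA_K[\frac1p]\cap W(\wt E)=\bA_K$.
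\end{proof}

This completes the proof of Theorem \ref{main}. Crystals with bijective Frobenius do not see nilpotent functions on the generic fibre. We finish by showing that crystals with two distinct slopes can see them.

\begin{proposition}\label{counter}
Let $X=\Spf\ZZ_p[x_1,x_2]/(x_1^2,x_2^2)$. There is a Laurent crystal $M$ of rank $2$ on $X$, with a Frobenius whose determinant is $p$ times an isomorphism, such that $M$ is not isogenous to any crystal pulled back from $\Spf\ZZ_p$. Consequently Theorems \ref{main} and \ref{nofrob} fail for $X$, even up to isogeny.
\end{proposition}

\begin{proof}
In this proof let $A=\ZZ_p[[q-1]]$, $d=\Phi_p(q)$, $d_j=\varphi^j(d)$ and $\fm=(p,I)$. We use the transversal prisms $P$ over $X$ which admit a map from $(A,(d))$, and lifts $t_i$ of $x_i$ with $\delta(t_i)=0$. As in Section 2, they include the \v Cech nerve of a cover of the final object. So it is enough to define $M$ on them.

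Such a $P$ is flat over $A$. Since $t_i^{2p^j}\in d_jP$ for all $j$, flatness gives
\[
t_i^a\in n_aP,\qquad n_a=\prod_{j\geq0}d_j^{\lfloor a/2p^j\rfloor}.
\]
Put $e_j=(t_1t_2)^{p^j}/n_{p^j}^2\in P$. Let $v_j$ be the valuation of $A/d_j=\ZZ_p[\zeta_{p^{j+1}}]$ with $v_j(p)=1$. Then $v_j(d_l)=p^{l-j}$ for $l<j$, so
\begin{equation}\label{vals}
j-1\le v_j(n_{p^j}^2)\le j,\qquad 0\le v_j(d_0\cdots d_{j-1})\le1 .
\end{equation}

\emph{Construction.} Let $\cL=\cO_\prism\{1\}$ be the Breuil--Kisin twist \cite[\S2]{BL1}. It satisfies $\varphi^*\cL=I^{-1}\cL$ and $I^{-1}\cL/\cL=\cO_\prism/I$. Put $Q_j=\varphi^j(I)^{-1}\cL/\cL$. Frobenius maps $Q_j$ to $Q_{j+1}[\frac1p]$. Define, functorially in $P$,
\[
c_0=p^3x_1x_2\in Q_0,\qquad c_{j+1}=\varphi(c_j)/p\in Q_{j+1}[\tfrac1p].
\]
Let $\ell$ generate $\cL(A)$. Then $c_j=b_je_j\ell/d_j$, where $b_j$ is the image of $p^{3-j}n_{p^j}^2/(d_0\cdots d_{j-1})$ up to a unit of $A/d_j$. By \eqref{vals}, $1\le v_j(b_j)\le3$. So $c_j\in Q_j$. As $v_j(d^{p^j})=1$ for $j\geq1$, we may and do lift $b_j$ to $\fm^jA$.

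Consider the sequences $h=(h_j)_{j\geq0}$ with $h_j\in\fm^j\varphi^j(I)^{-1}\cL(P)$ lifting $c_j$. One of them is $h_j=b_je_j\ell/d_j$. The ring $\mathrm{gr}_\fm P$ is a polynomial ring on $p$ and $d$ over $P/\fm$, and the initial form of $d_j$ is a nonzerodivisor of degree one. Hence, for two such sequences and $j\geq1$,
\[
h_j-h'_j\in\fm^{j-1}\cL(P),\qquad\varphi(h_j)-ph_{j+1}\in\fm^{j-1}I^{-1}\cL(P).
\]
Let $M(P)$ be generated over $\cE(P)$ by $\cL(P)\otimes\cE(P)$ and by symbols $[h]$, subject to
\[
[h]-[h']=\sum_j(h_j-h'_j).
\]
Extend the Frobenius of $\cL$ by
\[
F[h]=p[h]-ph_0+\sum_j\big(\varphi(h_j)-ph_{j+1}\big).
\]
The sums converge, and the second formula respects the first. This defines an extension $M$ of $(\cE,p\varphi)$ by $\cL\otimes\cE$, whose Frobenius has the stated determinant.

\emph{Nontriviality.} Let $P$ be the $(p,d)$-completion of
\[
\bigoplus_{a,b\geq0}A\cdot\frac{t_1^at_2^b}{n_an_b}.
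\]
This is a ring, as $n_an_{a'}$ divides $n_{a+a'}$. It is stable under $\varphi$ with $\varphi(t_i)=t_i^p$, as $\varphi(n_a)$ divides $n_{pa}$. The elements $n_{pa}/\varphi(n_a)$ and $n_{pa}/n_a^p$ of $A$ agree modulo $p$, so $\varphi$ lifts Frobenius. Since $n_2=d$, we get one of our prisms over $X$. It has the $A$-linear automorphism $\gamma:t_i\mapsto q^pt_i$ over $X$. Comparing coefficients gives $\cE(P)^\gamma=\cE(A)$, which is a discrete valuation ring with uniformizer $p$.

Suppose that $M$ is isogenous to a pullback from $\Spf\ZZ_p$. Then $M(P)[\frac1p]$ has a basis fixed by $\gamma$. So for $h_j=b_je_j\ell/d_j$ there is a fixed vector $p^C[h]-w\ell$, with $C\geq0$ and $w\in\cE(P)$. This means that
\[
(\gamma-1)w\,\ell=p^C\sum_j(\gamma-1)h_j .
\]
On $e_j$ the operator $\gamma-1$ is a nonzero scalar. So the coefficient of $e_j$ in $w$ is $p^Cb_j/d_j$.

Choose $r$ with $d^rw\in P+p^{C+4}\cE(P)$. Then $d^rp^Cb_j\in(d_j,p^{C+4})A$ for every $j$. Taking valuations gives $rp^{-j}+C+3\geq C+4$, which is false for large $j$. This proves the first assertion.

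Let $M_0$ be the pullback to $X$ of the restriction of $M$ to $x_1=x_2=0$. Perfectoid rings are reduced, so $(\wt M,F)\cong(\wt M_0,F)$. On the other hand $\varphi^{m*}M$ is isogenous to $M$ for every $m$, so it is not isogenous to $\varphi^{m*}M_0$. Thus Theorem \ref{nofrob} fails. The crystals attached to representations $\Lambda$ are all pulled back from $\Spf\ZZ_p$, so the equivalence of Theorem \ref{main} fails as well.
\end{proof}

\end{document}
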